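\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\al}{\alpha}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Positive speed of the rancher]
{A short proof of positive speed for the planar random walk avoiding its past convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} 60K35.
Secondary 60G42, 52A22.}
\thanks{\textit{Key words:}\quad convex hull, large deviations, rancher,
speed, support function}

\begin{abstract}
The rancher of Angel, Benjamini and Vir\'ag is a planar random walk with unit
steps which may not enter the convex hull of its past. Zerner proved that its
distance from the origin grows linearly, except on an event of exponentially
small probability. We give a short proof of this theorem, based on a pathwise
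inequality for the outward components of the steps. It yields the explicit
lower bound $1/64$ for the lim inf speed.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{rancher} is a self-interacting random walk $(X_n)_{n\geq 0}$ in
$\R^2$, due to Angel, Benjamini and Vir\'ag \cite{ABV}. Set $X_0=0$ and write
$K_n$ for the convex hull of $\{X_0,\ldots,X_n\}$ and $K_n^o$ for its interior.
Given $X_0,\ldots,X_n$, the step $X_{n+1}-X_n$ is chosen uniformly among the
unit vectors $e$ for which the segment from $X_n$ to $X_n+e$ misses $K_n^o$.

It was shown in \cite[Theorem 1]{ABV} that the walk has positive lim sup speed.
Zerner \cite[Theorem 1]{Z} strengthened this as follows.

\begin{theorem}\label{main}
For some constant $c_1>0$,
\begin{equation}\label{ldp}
\limsup_{n\to\infty}\frac1n\log P\left[\|X_n\|\leq c_1n\right]<0,
\end{equation}
and hence
\begin{equation}\label{speed}
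\liminf_{n\to\infty}\frac{\|X_n\|}{n}\geq c_1\qquad\mbox{$P$-a.s.}
\end{equation}
\end{theorem}

Our aim is a short, self-contained proof of Theorem \ref{main}. It gives
$c_1=1/64$, whereas the simulations in \cite{ABV} suggest a speed of about
$0.314$. We do not address the conjectured convergence of $\|X_n\|/n$, which
Comets, Menshikov and Wade \cite{CMW} have established for a variant with
finite memory.

The obstacle in both \cite{ABV} and \cite{Z} is that the drift of $\|X_n\|$,
though never negative, can be arbitrarily small. In \cite{ABV} it is met with a
Lyapunov function. The proof in \cite{Z}, the only earlier proof of
Theorem \ref{main} known to us, constructs exponential supermartingales in a
frame attached to the current diameter of $K_n$. These are used to bound the
tails of the waiting times between increases of the diameter.

We need neither waiting times nor a positive radial drift. Instead we measure
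each step along the nearest outer normal of the hull. This outward component
has conditional mean at least $2/\pi$, whatever the shape of the hull. Rounding
the normals to finitely many fixed directions turns the sum of the outward
components into a telescoping sum, which is bounded by a multiple of the size
of the hull.

Some of the ingredients have appeared before. The submartingale property of
$\|X_n\|$ was observed in \cite{ABV}. Record times of a linear function of the
walk play a role in \cite[Section 4]{Z}. Bounding the length of a curve by the
growth of the widths of its convex hull is a standard method for
self-contracted curves, see \cite{MP} and, for a version with finitely many
directions, \cite{DDD}.

Section 2 fixes notation and describes the law of a single step. Section 3
provides two submartingales. In Section 4 we prove the pathwise inequality and
obtain Theorem \ref{main} from it by one application of Azuma's inequality.

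\section{Notation}

Let $(\F_n)_{n\geq0}$ be the filtration generated by the walk, $S$ the unit
circle centered at $0$, and $\xi_n:=X_{n+1}-X_n\in S$. The support function of
$K_n$ and the set of outer unit normals of $K_n$ at $X_n$ are
\[
h_n(u):=\max_{0\leq k\leq n}u\cdot X_k\quad(u\in S)
\qquad\mbox{and}\qquad
N_n:=\{u\in S\ :\ u\cdot X_n=h_n(u)\}.
\]
Thus $h_0=0$, $N_0=S$, and $h_n(u)$ is non-decreasing in $n$.

We discard the null event that $X_0,X_1,X_2$ are collinear. Then $K_n$ is a
convex polygon with non-empty interior for all $n\geq2$. It has $X_n$ on its
boundary because $X_n\notin K_{n-1}^o$. For $n\geq1$ we write the interior
angle of $K_n$ at $X_n$ as $\pi-2\al_n$ with $\al_n\in[0,\pi/2]$, the angle of
the segment $K_1$ being $0$. Let $b_n\in S$ point opposite to the bisector of
this angle, see Figure \ref{fig}.

\begin{figure}[t]
\begin{tikzpicture}[scale=2.1,>=stealth]
\filldraw[fill=gray!25] (0,0)--(215:1.5)--(-0.9,-1.1)--(0.8,-1.1)--(325:1.3)--cycle;
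\draw (-35:1) arc (-35:215:1);
\draw[line width=2pt] (55:1) arc (55:125:1);
\draw[->] (0,0)--(90:1) node[above] {$b_n$};
\draw[->] (0,0)--(55:1) node[above right] {$W_n$};
\draw[->] (0,0)--(5:1) node[right] {$\xi_n$};
\draw[dashed] (5:1)--(55:0.643);
\fill (0,0) circle (0.02);
\node at (0,-0.2) {$X_n$};
\node at (0,-0.75) {$K_n$};
\node at (118:1.18) {$N_n$};
\end{tikzpicture}
\caption{The permitted steps form the arc obtained by prolonging the bold arc
$N_n$ by $\pi/2$ at each end.}\label{fig}
\end{figure}

Then $N_n$ is the closed arc of those unit vectors whose angle with $b_n$ is at
most $\al_n$. A step is forbidden exactly when it points strictly into the
interior angle. Hence, given $\F_n$, the signed angle $\phi_n$ from $b_n$ to
$\xi_n$ is
\begin{equation}\label{law}
\mbox{uniformly distributed on }[-\al_n-\pi/2,\ \al_n+\pi/2]\qquad(n\geq1).
\end{equation}

For $n\geq0$ let $W_n$ be the point of $N_n$ closest to $\xi_n$. We call
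\[
Y_n:=W_n\cdot\xi_n
\]
the \textit{outward component} of the step $\xi_n$. Clearly $Y_0=1$. For
$n\geq1$ we have $Y_n=1$ if $|\phi_n|\leq\al_n$ and $Y_n=\cos(|\phi_n|-\al_n)$
otherwise. In all cases $0\leq Y_n\leq1$. Therefore
$W_n\cdot X_{n+1}\geq W_n\cdot X_n=h_n(W_n)$, which means that $W_n$ is still
an outer normal after the step:
\begin{equation}\label{link}
W_n\in N_n\cap N_{n+1}\qquad(n\geq0).
\end{equation}

\section{Two submartingales}

\begin{lemma}\label{sub}
The processes
\[
M_n:=\sum_{k=0}^{n-1}\left(Y_k-\frac2\pi\right)\qquad\mbox{and}\qquad\|X_n\|
\qquad(n\geq0)
\]
are $(\F_n)$-submartingales with increments in $[-1,1]$.
\end{lemma}

\begin{proof}
The bound on the increments is clear, and both processes increase in the first
step. Let $n\geq1$. By (\ref{law}),
\[
E[Y_n\mid\F_n]=\frac{\al_n+\int_0^{\pi/2}\cos\phi\ d\phi}{\al_n+\pi/2}
=\frac{\al_n+1}{\al_n+\pi/2}\geq\frac2\pi,
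\]
which is the claim for $(M_n)_n$. Again by (\ref{law}),
$E[\xi_n\mid\F_n]=\lambda_nb_n$ with $\lambda_n:=(\cos\al_n)/(\al_n+\pi/2)\geq0$.
Since $b_n\in N_n$, we have $b_n\cdot X_n\geq b_n\cdot X_0=0$. Jensen's
inequality now gives
\[
E\left[\|X_{n+1}\|\mid\F_n\right]\geq\|X_n+\lambda_nb_n\|\geq\|X_n\|.\qedhere
\]
\end{proof}

\section{Growth of the hull and proof of Theorem \ref{main}}

The next lemma is deterministic. It says that a path with a small convex hull
cannot have a large sum of outward components.

\begin{lemma}\label{path}
For all integers $q\geq2$ and $n\geq1$,
\[
\sum_{k=0}^{n-1}\left(Y_k-\frac{2\pi}{q}\right)\leq q\max_{1\leq m\leq n}\|X_m\|.
\]
\end{lemma}

\begin{proof}
Partition $S$ into $q$ half-open arcs of length $2\pi/q$. Let $U$ be the set of
their $q$ endpoints and put $H_k:=\sum_{u\in U}h_k(u)$. Split $\{0,\ldots,n-1\}$
into maximal blocks of consecutive times $k$ during which $W_k$ stays in the
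same arc.

Consider a block $\{s,\ldots,t-1\}$ and its arc $I$. We claim that $N_s$
contains an endpoint $u$ of $I$. For $s=0$ this holds since $N_0=S$. For
$s\geq1$ it holds since $N_s$ is connected and, by (\ref{link}), contains both
$W_{s-1}\notin I$ and $W_s\in I$.

For every $k$ in the block we have $\|W_k-u\|\leq2\pi/q$ and thus
$Y_k\leq u\cdot\xi_k+2\pi/q$. Moreover, $u\cdot X_s=h_s(u)$ because $u\in N_s$.
Consequently,
\[
\sum_{k=s}^{t-1}\left(Y_k-\frac{2\pi}{q}\right)
\leq u\cdot X_t-u\cdot X_s\leq h_t(u)-h_s(u)\leq H_t-H_s,
\]
where the last step uses $h_t\geq h_s$ at the other points of $U$. Summed over
all blocks, the right hand sides add up to $H_n-H_0=H_n$, which is at most
$q\max_{1\leq m\leq n}\|X_m\|$.
\end{proof}

We shall use Azuma's inequality \cite{A} in the following standard form. If
$(Z_j)_{j\geq0}$ is a submartingale with $Z_0=0$ and increments in $[-L,L]$,
then
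\begin{equation}\label{azuma}
P[Z_n\leq-cn]\leq\exp\left(-\frac{c^2n}{2L^2}\right)\qquad(c>0,\ n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
q:=20,\qquad c_1:=\frac1{64}\qquad\mbox{and}\qquad
c_2:=\frac2\pi-\frac{2\pi}{q}-qc_1=0.0099\ldots>0.
\]
By Lemma \ref{sub}, for each fixed $m\geq1$ the process
\[
Z_{m,j}:=M_j+q\left(\|X_j\|-\|X_{j\wedge m}\|\right)\qquad(j\geq0)
\]
is a submartingale which starts at $0$ and has increments in $[-21,21]$.

Let $n\geq1$ and suppose that $\|X_n\|\leq c_1n$. If $m\in\{1,\ldots,n\}$
maximizes $\|X_m\|$, then Lemma \ref{path} yields
\[
Z_{m,n}=\sum_{k=0}^{n-1}Y_k-q\|X_m\|-\frac{2n}{\pi}+q\|X_n\|
\leq\left(\frac{2\pi}{q}-\frac2\pi+qc_1\right)n=-c_2n.
\]
A union bound over the possible values of $m$ and (\ref{azuma}) therefore give
\[
P\left[\|X_n\|\leq c_1n\right]\leq\sum_{m=1}^{n}P\left[Z_{m,n}\leq-c_2n\right]
\leq n\exp\left(-\frac{c_2^2\,n}{882}\right).
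\]
This proves (\ref{ldp}). As the bound is summable in $n$, the Borel--Cantelli
lemma gives (\ref{speed}).
\end{proof}

\end{document}
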